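\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[comma,authoryear,round]{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\klam}[1]{\langle #1\rangle}
\newcommand{\poss}[1]{\langle #1\rangle}
\newcommand{\suff}[1]{[[#1]]}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\coloneqq}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\Cbtw}{\mathbf{Cbtw}}
\newcommand{\up}{\mathord{\uparrow}}
\DeclareMathOperator{\Cm}{\mathsf{Cm}}
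\DeclareMathOperator{\Cf}{\mathsf{Cf}}
\DeclareMathOperator{\Em}{\mathsf{Em}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\tp}{tp}

\title{Representable betweenness algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a betweenness algebra embeds into the complex algebra of a betweenness frame if and only if it satisfies three further universal axioms. A representable algebra with $n$ atoms has a representation on at most $\max\{2n,3n-3\}$ points, and this is optimal for every $n$. The universal theory of the representable algebras has the finite model property and is \textsc{ExpTime}-complete. In contrast, if the frames are required to obey Menger's transitivity law, or to come from metric spaces, there is no universal axiomatization in finitely many variables.
\end{abstract}

\maketitle

\section{Introduction}

The axiomatic study of betweenness is more than a century old \citep{HK17}. Its treatment in the spirit of \citet{JT51} is recent. \citet*{DGM23} attached to a betweenness frame (\emph{b-frame}) two binary operators on its subsets, one of possibility and one of sufficiency, and abstracted from them the class of \emph{betweenness algebras} (\emph{b-algebras}). Their representation theorem embeds each b-algebra into a b-algebra of sets. The two operators of that algebra, however, come from two different ternary relations, and neither of these need be a betweenness. Indeed, they found a b-algebra which cannot be represented over any b-frame. They asked whether a single ternary relation of some other kind always suffices, and which additional axioms, if any, guarantee a representation over a b-frame. They also left open the axiomatization of the class $\Cbtw$ of all algebras so representable.

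The first question was answered positively by the same authors \citep[Corollary 6.4]{DGM24}, with a relation that is in general not a betweenness. In a related direction, \citet{GZ24} studied strict linear betweenness in a hybrid language. Here we answer the second question with conditions that are necessary as well as sufficient: $\Cbtw$ is defined among b-algebras by three independent universal axioms in at most two variables. Like the proof of \citet{DGM24}, ours builds on the copying method of Vakarelov and of \citet{GPT87}. The new difficulty is antisymmetry. It prevents some elements of the canonical frame from being copied at all, and it forces the three elements of a triple to compete for the middle position.

Section~\ref{sec:prelim} collects the definitions and known facts. In Section~\ref{sec:points} we introduce the new axioms, in Section~\ref{sec:patterns} we carry out the copying, and in Section~\ref{sec:rep} we prove the representation theorem, also for weak and strong b-frames. In Section~\ref{sec:finite} we determine how many points are needed to represent a finite algebra, and in Section~\ref{sec:dec} we establish the finite model property and the exact complexity of the theory. Section~\ref{sec:menger} shows that no such axiomatization exists once transitivity is added. Section~\ref{sec:summary} lists some remaining questions.

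Boolean algebras $\klam{A,+,\cdot,-,\zero,\one}$ are non-trivial, except when we speak of varieties. We write $\Ult(A)$ for the set of ultrafilters of $A$ and $\up a$ for the filter generated by $a$. Universal sentences are in prenex form. The \emph{reversal} of a triple $\klam{x,y,z}$ is $\klam{z,y,x}$, and the triple is \emph{trivial} if $y\in\{x,z\}$. For universal algebra we refer to \citet{BS81}.

\section{Betweenness frames and betweenness algebras}\label{sec:prelim}

A \emph{3-frame} is a non-empty set $U$ with a ternary relation $B$. We consider the following universally quantified conditions:
\begin{gather}
B(x,x,x),\tag{BT0}\label{BT0}\\
B(x,y,z)\to B(z,y,x),\tag{BT1}\label{BT1}\\
B(x,y,z)\to B(x,x,y),\tag{BT2}\label{BT2}\\
B(x,y,x)\to x=y,\tag{BTW}\label{BTW}\\
B(x,y,z)\wedge B(x,z,y)\to y=z,\tag{BT3}\label{BT3}\\
B(x,x,y).\tag{BT2s}\label{BT2s}
\end{gather}

\begin{definition}
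A 3-frame is \emph{basic} if it satisfies \eqref{BT0}--\eqref{BT2}. A basic frame is a \emph{weak b-frame} if it satisfies \eqref{BTW}, a \emph{b-frame} if it satisfies \eqref{BT3}, and a \emph{strong b-frame} if it satisfies \eqref{BT3} and \eqref{BT2s}.
\end{definition}

Every b-frame is a weak b-frame. In a b-frame, at most one of any three distinct elements lies between the other two.

A \emph{PS-algebra} is a structure $\frA=\klam{A,f,g}$ in which $A$ is a Boolean algebra and the binary operations $f$ and $-g$ preserve $\zero$ and $+$ in each argument. Thus $f$ is monotone and $g$ is antitone. The algebraic counterparts of the conditions above are
\begin{gather}
x\leq f(x,x),\tag{ABT0}\label{ABT0}\\
f(x,y)=f(y,x),\qquad g(x,y)=g(y,x),\tag{ABT1}\label{ABT1}\\
y\cdot f(x,z)\leq f(x\cdot f(x,y),z),\tag{ABT2}\label{ABT2}\\
x\neq\zero\to g(x,x)\leq x,\tag{ABTW}\label{ABTW}\\
f(x,g(x,-y)\cdot y)\leq y,\tag{ABT3}\label{ABT3}\\
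y\neq\zero\to x\leq f(x,y),\tag{ABT2s}\label{ABT2s}
\end{gather}
and the two operators are linked by
\begin{equation}
x\neq\zero\wedge y\neq\zero\to g(x,y)\leq f(x,y).\tag{wMIA}\label{wMIA}
\end{equation}

\begin{definition}
A PS-algebra is \emph{basic} if it satisfies \eqref{ABT0}--\eqref{ABT2} and \eqref{wMIA}. A basic algebra is a \emph{weak b-algebra} if it satisfies \eqref{ABTW}, a \emph{b-algebra} if it satisfies \eqref{ABT3}, and a \emph{strong b-algebra} if it satisfies \eqref{ABT3} and \eqref{ABT2s}.\footnote{\citet{DGM23} do not list \eqref{wMIA} for weak b-algebras, nor the symmetry of $g$ for strong ones. Both are necessary for representability, so we include them.}
\end{definition}

Every b-algebra is a weak b-algebra \citep[Proposition 6.4]{DGM23}.

A \emph{wMIA frame} is a structure $\frX=\klam{X,Q,S}$ with $X\neq\emptyset$ and $S\subseteq Q\subseteq X^3$. Its \emph{complex algebra} is $\Cm(\frX)\df\klam{2^X,\poss{Q},\suff{S}}$, where
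\begin{align*}
\poss{Q}(Y,Z)&\df\{v\in X\mid (Y\times\{v\}\times Z)\cap Q\neq\emptyset\},\\
\suff{S}(Y,Z)&\df\{v\in X\mid Y\times\{v\}\times Z\subseteq S\}.
\end{align*}
This is a PS-algebra satisfying \eqref{wMIA}. For a 3-frame we put $\Cm\klam{U,B}\df\Cm\klam{U,B,B}$. A \emph{representation} of $\frA$ over a 3-frame $\frF$ is an embedding of $\frA$ into $\Cm(\frF)$, and $\Cbtw$ is the class of algebras representable over b-frames.

The \emph{canonical frame} of $\frA$ is $\Cf(\frA)\df\klam{\Ult(A),Q,S}$, where $Q(u,v,w)$ means $f[u\times w]\subseteq v$ and $S(u,v,w)$ means $g[u\times w]\cap v\neq\emptyset$. The \emph{canonical extension} of $\frA$ is $\Em(\frA)\df\Cm(\Cf(\frA))$. The relevant conditions on wMIA frames are
\begin{gather}
Q(u,u,u),\tag{Q0}\label{Q0}\\
Q\text{ and }S\text{ are closed under reversal},\tag{Q1}\label{Q1}\\
Q(u,v,w)\to Q(u,u,v),\tag{Q2}\label{Q2}\\
S(u,v,u)\to u=v,\tag{QW}\label{QW}\\
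Q(u,v,w)\wedge S(u,w,v)\to v=w,\tag{Q3}\label{Q3}\\
Q(u,u,v).\tag{Q2s}\label{Q2s}
\end{gather}

\begin{theorem}[\citealp{DGM23}]\label{thm:known}\leavevmode
\begin{enumerate}
\item If a 3-frame $\frF$ is basic, so is $\Cm(\frF)$. If $\frF$ also satisfies \eqref{BTW}, \eqref{BT3} or \eqref{BT2s}, then $\Cm(\frF)$ satisfies \eqref{ABTW}, \eqref{ABT3} or \eqref{ABT2s}, respectively.
\item If $\frA$ is basic, then $\Cf(\frA)$ is a wMIA frame with \eqref{Q0}--\eqref{Q2}, and the Stone map embeds $\frA$ into $\Em(\frA)$. If $\frA$ also satisfies \eqref{ABTW}, \eqref{ABT3} or \eqref{ABT2s}, then $\Cf(\frA)$ satisfies \eqref{QW}, \eqref{Q3} or \eqref{Q2s}, respectively.
\item The complex algebra of a wMIA frame with \eqref{Q0}--\eqref{Q2}, \eqref{Q3} and \eqref{Q2s} is a strong b-algebra.
\end{enumerate}
\end{theorem}

Part (1) is Theorem 5.1 and Lemma 5.2 of that paper. Parts (2) and (3) are shown, one axiom at a time, in the proofs of its Lemmas 7.1 and 7.2 and Theorem 7.3.

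Put $d(x)\df f(x,\one)+-g(x,\one)$. In the presence of \eqref{wMIA} we have $d(\zero)=\zero$ and $d(x)=\one$ for $x\neq\zero$; that is, $d$ is the \emph{unary discriminator}. Given a quantifier-free formula $\varphi$, replace each equation $s=t$ in it by the term $-d(s\cdot-t+t\cdot-s)$, and the connectives by Boolean operations. The resulting term $t_\varphi$ has length linear in that of $\varphi$, and $\varphi$ is equivalent to $t_\varphi=\one$ in every algebra in which $d$ is the unary discriminator.

\section{Points and three new axioms}\label{sec:points}

The sufficiency operator can recognize singletons. What the axioms of b-algebras omit is the behaviour of these.

\begin{definition}
An element $p$ of a PS-algebra is a \emph{point} if $\zero\neq p\leq g(p,p)$.
\end{definition}

Being a point is a quantifier-free property, so the following are universal axioms:
\begin{gather}
x\text{ and }y\text{ are points}\ \to\ f(x,y)\leq g(x,y),\tag{R1}\label{R1}\\
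x\text{ is a point}\ \to\ x\leq g(x,f(x,\one)),\tag{R2}\label{R2}\\
y\neq\zero\wedge x\leq g(x,y)\ \to\ x\leq g(x,x).\tag{R3}\label{R3}
\end{gather}
Axiom \eqref{R2} isolates the obstruction used in \citet[Example 8.4]{DGM23}, and part (1) of the next lemma is contained in their Theorem 6.10.

\begin{lemma}\label{lem:points}\leavevmode
\begin{enumerate}
\item In a weak b-algebra every point is an atom.
\item If $\frF$ is a weak b-frame, the points of $\Cm(\frF)$ are exactly the singletons.
\item In a b-algebra, if $\zero\neq a\leq g(a,b)$ and $b\neq\zero$, then $a$ is an atom.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $p$ is a point and $\zero\neq q\leq p$, then $p\leq g(p,p)\leq g(q,q)\leq q$ by \eqref{ABTW}.

(2) Singletons are points by \eqref{BT0}, and the converse follows from (1).

(3) Let $v,w$ be ultrafilters containing $a$, and let $u$ be one containing $b$. Both $v$ and $w$ contain $g(b,a)$, so $S(u,v,w)$ and $S(u,w,v)$ hold in the canonical frame. By $S\subseteq Q$ and \eqref{Q3}, $v=w$. Hence $a$ lies in exactly one ultrafilter.
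\end{proof}

\begin{lemma}\label{lem:sound}
If $\frF$ is a weak b-frame, then $\Cm(\frF)$ satisfies \eqref{R1} and \eqref{R2}. If $\frF$ is a b-frame, then $\Cm(\frF)$ also satisfies \eqref{R3}.
\end{lemma}
\begin{proof}
The operators $\poss{B}$ and $\suff{B}$ agree on pairs of singletons, which gives \eqref{R1}. If $y\in\poss{B}(\{x\},U)$, then $B(x,x,y)$ by \eqref{BT2}, which gives \eqref{R2}. Finally, \eqref{R3} follows from parts (3) and (2) of Lemma~\ref{lem:points}.
\end{proof}

\begin{example}\label{ex:indep}
None of \eqref{R1}--\eqref{R3} follows from the other two, even in strong b-algebras. Let $\Delta$ be the set of trivial triples over $X$, and consider the following wMIA frames:
\[
\begin{array}{c|c|c|c}
 &X&Q&S\\ \hline
\frX_1&\{a,b,c\}&\Delta\cup\{\klam{a,b,c},\klam{c,b,a}\}&\Delta\\
\frX_2&\{a,b\}&\Delta&\{\klam{a,a,a}\}\\
\frX_3&\{a,b\}&\Delta&\{\klam{a,a,b},\klam{b,a,a}\}
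\end{array}
\]
In each of them $S\subseteq\Delta\subseteq Q$, and $Q(u,v,u)$ implies $u=v$. Therefore \eqref{Q3} holds, and the complex algebras are strong b-algebras by Theorem~\ref{thm:known}(3). By Lemma~\ref{lem:points} their points are the sets $\{u\}$ with $S(u,u,u)$, and \eqref{R3} says that $S(u,u,w)$ implies $S(u,u,u)$. Since $\poss{Q}(\{u\},X)=X$, axiom \eqref{R2} says that $S(u,u,u)$ implies $S(u,u,w)$ for all $w$. Axiom \eqref{R1} says that $Q$ and $S$ agree on the triples whose two ends are points. By inspection, $\Cm(\frX_i)$ violates (R$i$) and satisfies the other two axioms.
\end{example}

\section{Patterns and their covers}\label{sec:patterns}

\begin{definition}
A 3-frame $\klam{U,B}$ \emph{covers} a wMIA frame $\klam{X,Q,S}$ if $U$ is partitioned into non-empty \emph{fibres} $U_u$, $u\in X$, in such a way that for all $u,v,w\in X$ and every $y\in U_v$:
\begin{align}
Q(u,v,w)&\iff B(x,y,z)\text{ for some }x\in U_u,\ z\in U_w,\tag{C1}\label{C1}\\
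S(u,v,w)&\iff B(x,y,z)\text{ for all }x\in U_u,\ z\in U_w.\tag{C2}\label{C2}
\end{align}
\end{definition}

\begin{lemma}\label{lem:cover}
If $\frF$ covers $\frX$, then $Y\mapsto\bigcup_{u\in Y}U_u$ embeds $\Cm(\frX)$ into $\Cm(\frF)$.
\end{lemma}
\begin{proof}
The map is a Boolean embedding because the fibres form a partition. It preserves the possibility operator by \eqref{C1} and the sufficiency operator by \eqref{C2}.
\end{proof}

We now mark the elements that are not to be copied.

\begin{definition}
A \emph{pattern} is a wMIA frame $\klam{X,Q,S}$ with \eqref{Q0}--\eqref{Q2}, together with a set $P\subseteq X$ such that
\begin{gather}
u,w\in P\wedge Q(u,v,w)\to S(u,v,w),\tag{P1}\label{P1}\\
u\in P\wedge Q(u,u,w)\to S(u,u,w).\tag{P2}\label{P2}
\end{gather}
It is a \emph{weak b-pattern} if it satisfies
\begin{equation}
S(u,v,u)\to u=v\in P,\tag{PW}\label{PW}
\end{equation}
a \emph{b-pattern} if it satisfies \eqref{PW} and
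\begin{equation}
Q(u,v,w)\wedge S(u,w,v)\to v=w\in P,\tag{P3}\label{P3}
\end{equation}
and a \emph{strong b-pattern} if it is a b-pattern with \eqref{Q2s}.
\end{definition}

The competition for the middle position is settled by the following device.

\begin{definition}
Let $P\subseteq X$. A \emph{selector} for $\klam{X,P}$ consists of pairwise disjoint sets $U_u$, $u\in X$, with $|U_u|=1$ for $u\in P$ and $|U_u|\geq2$ for $u\notin P$, and a function $m$ which picks one element from each set $\{x,y,z\}$ meeting three different sets $U_u$. We require:
\begin{itemize}
\item[($*$)] if $u,v,w$ are distinct, $\{u,w\}\not\subseteq P$ and $y\in U_v$, then $m\{x,y,z\}=y$ for some, but not for all, pairs $\klam{x,z}\in U_u\times U_w$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:selector}
For all $P\subseteq X$ there is a selector with $U_u=\{u\}\times\{0\}$ for $u\in P$ and $U_u=\{u\}\times\{0,1,2\}$ for $u\notin P$.
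\end{lemma}
\begin{proof}
Order $X$ linearly. For $u_0<u_1<u_2$, put
\[
m\{\klam{u_0,i_0},\klam{u_1,i_1},\klam{u_2,i_2}\}\df\klam{u_r,i_r},\qquad r\df(i_0+i_1+i_2)\bmod 3.
\]
In the situation of ($*$), the index of $x$ or that of $z$ ranges over all three residues, and hence so does $r$.
\end{proof}

\begin{theorem}\label{thm:copy}
Given a pattern and a selector for $\klam{X,P}$, there is a basic frame with the fibres $U_u$ which covers the pattern. If the pattern is a (weak, strong) b-pattern, this frame is a (weak, strong) b-frame.
\end{theorem}
\begin{proof}
Let $U$ be the union of the fibres. Throughout the proof, $x\in U_u$, $y\in U_v$ and $z\in U_w$. We let $B(x,y,z)$ hold if and only if either $S(u,v,w)$ holds, or $Q(u,v,w)$ holds together with one of the following:
\begin{enumerate}[label=(\alph*)]
\item $y\in\{x,z\}$;
\item $u=w\neq v$ and $x\neq z$;
\item $u,v,w$ are distinct and $m\{x,y,z\}=y$.
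\end{enumerate}

We first check that $\klam{U,B}$ is a cover. By construction, $S(u,v,w)$ implies $B(x,y,z)$, which in turn implies $Q(u,v,w)$. So it suffices to take $\klam{u,v,w}\in Q\setminus S$ and $y\in U_v$, and to show that $B(x,y,z)$ holds for one choice of $x,z$ and fails for another.

Suppose that $u=v$. By \eqref{P2}, $u\notin P$. With $x=y$ the triple is in $B$ by (a). Since $|U_v|\geq 2$, we can also choose both $x$ and $z$ different from $y$, and then none of (a)--(c) applies. The case $w=v$ is symmetric, by \eqref{Q1}.

Suppose that $v\notin\{u,w\}$. Then (a) never applies, and $\{u,w\}\not\subseteq P$ by \eqref{P1}. If $u=w$, then $|U_u|\geq2$, and $B(x,y,z)$ holds exactly when $x\neq z$. If $u\neq w$, both choices are provided by ($*$).

We turn to the betweenness axioms.

\eqref{BT0}: By \eqref{Q0} and (a).

\eqref{BT1}: By \eqref{Q1}, since (a)--(c) are invariant under reversal.

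\eqref{BT2}: If $B(x,y,z)$, then $Q(u,v,w)$. Hence $Q(u,u,v)$ by \eqref{Q2}, and $B(x,x,y)$ by (a). In the same way \eqref{Q2s} yields \eqref{BT2s}.

\eqref{BTW}: Assume \eqref{PW} and $B(x,y,x)$. Clauses (b) and (c) cannot apply. Clause (a) gives $x=y$, and so does $S(u,v,u)$, because then $u=v\in P$.

\eqref{BT3}: Assume \eqref{PW} and \eqref{P3}, and suppose that $B(x,y,z)$, $B(x,z,y)$ and $y\neq z$. By \eqref{BTW} the three elements are distinct, so (a) applies to neither triple. Both $Q(u,v,w)$ and $Q(u,w,v)$ hold. If either of these triples were in $S$, then \eqref{P3} would give $v=w\in P$ and thus $y=z$. So both triples are in $B$ by (b) or (c). If $u,v,w$ are distinct, then $y=m\{x,y,z\}=z$. Otherwise $u=w\neq v$ and $u=v\neq w$. In both cases we have a contradiction.
\end{proof}

\section{Representation of b-algebras over b-frames}\label{sec:rep}

\begin{lemma}\label{lem:canpattern}
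Let $\frA$ be a weak b-algebra with \eqref{R1} and \eqref{R2}, and let $P\df\{\up p\mid p\text{ is a point of }\frA\}$. Then $\Cf(\frA)$ with $P$ is a weak b-pattern. If, in addition, $\frA$ is a (strong) b-algebra with \eqref{R3}, then it is a (strong) b-pattern.
\end{lemma}
\begin{proof}
Points are atoms, so $P$ is the set of those ultrafilters that contain a point. In view of Theorem~\ref{thm:known}(2), only the conditions involving $P$ need proof.

\eqref{P1}: If $p,q$ are points and $Q(\up p,v,\up q)$, then $f(p,q)\in v$. By \eqref{R1}, $g(p,q)\in v$, so $S(\up p,v,\up q)$.

\eqref{P2}: Let $u=\up p$ for a point $p$, and assume $Q(u,u,w)$. By \eqref{Q1} and \eqref{Q2} we obtain successively $Q(w,u,u)$, $Q(w,w,u)$ and $Q(u,w,w)$. Hence $f(p,\one)\in w$. By \eqref{R2}, $g(p,f(p,\one))\in u$, so $S(u,u,w)$.

\eqref{PW}: If $S(u,v,u)$, then $u=v$ by \eqref{QW}, and there are $a,b\in u$ with $g(a,b)\in u$. The element $p\df a\cdot b\cdot g(a,b)$ belongs to $u$, and $p\leq g(a,b)\leq g(p,p)$. So $p$ is a point and $u\in P$.

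\eqref{P3}: If $Q(u,v,w)$ and $S(u,w,v)$, then $v=w$ by \eqref{Q3}, and so $S(v,v,u)$. Choose $a\in v$ and $b\in u$ with $g(a,b)\in v$. Then $p\df a\cdot g(a,b)$ belongs to $v$, and $p\leq g(a,b)\leq g(p,b)$. As $b\neq\zero$, \eqref{R3} shows that $p$ is a point. Thus $v\in P$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
A PS-algebra $\frA$ is representable
\begin{enumerate}
\item over a basic frame if and only if it is basic;
\item over a weak b-frame if and only if it is a weak b-algebra with \eqref{R1} and \eqref{R2};
\item over a b-frame if and only if it is a b-algebra with \eqref{R1}--\eqref{R3};
\item over a strong b-frame if and only if it is a strong b-algebra with \eqref{R1}--\eqref{R3}.
\end{enumerate}
In each case the frame can be chosen on a subset of $\Ult(A)\times\{0,1,2\}$, and so that the representation extends to $\Em(\frA)$.
\end{theorem}
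\begin{proof}
($\to$) The axioms hold in the respective complex algebras by Theorem~\ref{thm:known}(1) and Lemma~\ref{lem:sound}. Being universal, they pass to subalgebras.

($\leftarrow$) In case (1), $\Cf(\frA)$ is a pattern with $P=\emptyset$. In the other cases it is a pattern of the required kind by Lemma~\ref{lem:canpattern}. Lemma~\ref{lem:selector} and Theorem~\ref{thm:copy} provide a frame $\frF$ of the required kind which covers $\Cf(\frA)$. By Theorem~\ref{thm:known}(2) and Lemma~\ref{lem:cover} we have embeddings
\[
\frA\hookrightarrow\Em(\frA)\hookrightarrow\Cm(\frF).\qedhere
\]
\end{proof}

By (1), in the representation of an arbitrary b-algebra by a single relation \citep[Corollary 6.4]{DGM24} one may demand all axioms of b-frames except \eqref{BT3}. The last sentence of the theorem shows that the four representation classes, among them $\Cbtw$, are closed under canonical extensions. Moreover, every obstruction to representability involves an atom:

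\begin{corollary}
Every atomless (weak, strong) b-algebra is representable over a (weak, strong) b-frame.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:points}(1) there are no points, so \eqref{R1} and \eqref{R2} are vacuous. By Lemma~\ref{lem:points}(3), in an atomless b-algebra the antecedent of \eqref{R3} forces $x=\zero$.
\end{proof}

\begin{corollary}\label{cor:variety}
Each of the four representation classes generates a variety which is defined by finitely many equations in three variables.
\end{corollary}
\begin{proof}
This is the usual discriminator argument; compare the treatment of \eqref{wMIA} in \citet{DGM24}. Take the equations of PS-algebras, the equations $t_\varphi=\one$ for the axioms $\varphi$ named in Theorem~\ref{thm:main}, and
\begin{gather*}
x\leq d(x),\qquad d(d(x))\leq d(x),\qquad d(-d(x))\leq-d(x),\\
f(x,y)+-g(x,y)\leq d(x)\cdot d(y).
\end{gather*}
They all hold in the class. Conversely, let $\frA$ be a subdirectly irreducible model of these equations, and let $c$ be $d(a)$ or $-d(a)$ for some $a\in A$. Then $d(c)\leq c$ and $d(-c)\leq -c$. For $h\in\{f,-g\}$, additivity and the last inequality give $h(x,y)\cdot c=h(x\cdot c,y\cdot c)$, so $x\cdot c=y\cdot c$ defines a congruence. The congruences for $d(a)$ and $-d(a)$ meet in the identity, whence $d(a)\in\{\zero,\one\}$. As $d(\zero)=\zero$ and $a\leq d(a)$, the map $d$ is the unary discriminator. Therefore $\frA$ satisfies the axioms $\varphi$ and belongs to the class.
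\end{proof}

\section{Representation of finite algebras}\label{sec:finite}

By Theorem~\ref{thm:main}, a finite representable algebra with $n$ atoms is representable over a frame with at most $3n$ elements. We determine the exact bound.

\begin{theorem}\label{thm:size}
Every finite algebra in $\Cbtw$ with $n$ atoms is representable over a b-frame with at most $\max\{2n,3n-3\}$ elements, and the frame can be chosen strong if the algebra is. For every $n\geq1$ there is a strong b-algebra in $\Cbtw$ with $n$ atoms which is not representable over any smaller b-frame.
\end{theorem}
\begin{proof}
The pattern of Lemma~\ref{lem:canpattern} has $n$ elements, and for the upper bound it is enough to find a small selector for it. If $|P|\geq2$, the selector of Lemma~\ref{lem:selector} has at most $3n-4$ elements. If $|P|=n=1$, it has one.

If $P=\emptyset$, let all fibres have two elements. A product of three different fibres is then a cube, which splits into four pairs of opposite vertices. Assign to each pair one of the three coordinates, using every coordinate at least once, and let $m$ pick the assigned coordinate. Each $y$ occurs in exactly one vertex of each pair, so ($*$) holds. This selector has $2n$ elements.

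If $P=\{p\}$ and $n\geq2$, choose $q\neq p$ and delete $\klam{q,2}$ from the selector of Lemma~\ref{lem:selector}. Condition ($*$) still holds for $\{u,v,w\}\not\supseteq\{p,q\}$, since then one of $U_u,U_w$ has three elements. On $U_p\times U_q\times U_w$ we redefine $m$ by the table below. Its rows correspond to $U_q$, its columns to $U_w$, and an entry names the fibre of the element picked:
\[
\begin{array}{c|ccc}
 &0&1&2\\ \hline
0&w&w&q\\
1&q&p&w
\end{array}
\]
Each row contains $q$ and another letter, each column contains $w$ and another letter, and the table contains $p$ and another letter. So ($*$) holds, and there are $1+2+3(n-2)=3n-3$ elements.

For the lower bound we use two strong b-patterns on an $n$-element set $X$. Their complex algebras are representable over strong b-frames by Section~\ref{sec:patterns}. In both, $\{u\}$ will be a point exactly when $u\in P$. Consider any representation over a b-frame, and let $U_u$ be the image of $\{u\}$. By Lemma~\ref{lem:points}(2), $|U_u|=1$ for $u\in P$ and $|U_u|\geq2$ otherwise.

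In the first pattern, $Q$ consists of the trivial triples and $S$ and $P$ are empty. It requires $2n$ elements, which settles the case $n\leq 3$.

In the second, $n\geq3$, $P=\{p\}$, and
\[
Q\df X^3\setminus\{\klam{p,v,p}\mid v\neq p\},\qquad S\df\{\klam{p,p,v},\klam{v,p,p}\mid v\in X\}.
\]
To see \eqref{P3}, note that $S(u,w,v)$ means $w=p\in\{u,v\}$, and if $u=w=p$, then $Q(u,v,w)$ forces $v=p$. The other conditions are immediate. Let $U_p=\{o\}$, let $u,v\in X\setminus\{p\}$ be distinct, and consider the sets $\{o,x,y\}$ with $x\in U_u$ and $y\in U_v$. Since $Q(p,u,v)$, $Q(p,v,u)$ and $Q(u,p,v)$, every element of $U_u\cup U_v\cup\{o\}$ is the middle element of one of these sets. Each set has at most one middle element, so
\[
|U_u|\cdot|U_v|\geq|U_u|+|U_v|+1.
\]
Hence at most one of the sets $U_u$ has two elements, and the frame has at least $1+2+3(n-2)=3n-3$ elements.
\end{proof}

\section{Finite models and complexity}\label{sec:dec}

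A quantifier-free formula of the language of PS-algebras is \emph{satisfiable over} $\frF$ if it is true in $\Cm(\frF)$ under some assignment. The proof below applies the type elimination of \citet{Pratt79} to patterns. For unary possibility and sufficiency operators over unrestricted frames, \textsc{ExpTime}-completeness is due to \citet{LS01}. For strong b-frames, the finite model property and a \textsc{NExpTime} bound also follow from the results of \citet{KK14} on the uniform one-dimensional fragment of first-order logic; axiom \eqref{BT2} is not of the form allowed there.

\begin{theorem}\label{thm:dec}
Let $\mathcal K$ be the class of weak b-frames, of b-frames, or of strong b-frames. A quantifier-free formula of length $\ell$ which is satisfiable over a member of $\mathcal K$ is satisfiable over one with $2^{O(\ell^2)}$ elements. The universal theory and the equational theory of $\{\Cm(\frF)\mid\frF\in\mathcal K\}$ are both \textsc{ExpTime}-complete.
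\end{theorem}
\begin{proof}
In view of the translation $\varphi\mapsto t_\varphi$ and the closure of \textsc{ExpTime} under complement, it suffices to deal with satisfiability of a quantifier-free $\varphi$. We may assume that its atomic subformulas have the form $t=\zero$.

\smallskip
\emph{Step 1: The algorithm.} Let $T_0$ consist of $\one$ and the subterms of $\varphi$, and let
\[
T_1\df\{s\cdot g(s,t),\ t\cdot g(s,t)\mid g(s,t)\in T_0\}.
\]
For $N\subseteq T_1$ put
\[
T\df T_0\cup T_1\cup\{f(p,q),\ g(p,q),\ f(p,\one),\ g(p,f(p,\one))\mid p,q\in N\}.
\]
This set is closed under subterms and has $O(\ell^2)$ elements. Its subsets will be called \emph{types}. Let $P$ be the set of types that meet $N$. For types $u,v,w$ write $u*w\df(u\times w)\cup(w\times u)$, and define:
\begin{itemize}
\item $S(u,v,w)$ if $g(s,t)\in v$ for some $\klam{s,t}\in u*w$;
\item $R(u,v,w)$ if $f(s,t)\in v$ whenever $f(s,t)\in T$ and $\klam{s,t}\in u*w$;
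\item $E(u,v)$ if $R(u,u,v)$ and $R(v,v,u)$;
\item $Q(u,v,w)$ if $R(u,v,w)$, $E(u,v)$, $E(v,w)$ and, unless $\mathcal K$ is the class of weak b-frames, also
\[
S(u,w,v)\to v=w\qquad\text{and}\qquad S(w,u,v)\to v=u.
\]
\end{itemize}

A \emph{guess} consists of $N$ and a set $G$ of pairs $\klam{D,D'}$ with $D'\subseteq D\subseteq T$ and $|D|\leq7$. For a given guess, start with the set $H$ of all types $u$ such that $\klam{D,u\cap D}\in G$ for every $D\subseteq T$ with $|D|\leq7$. As long as possible, delete from the current set a type $v$ for which one of the following holds:
\begin{itemize}
\item $f(s,t)\in v$, but there are no current types $u\ni s$ and $w\ni t$ with $Q(u,v,w)$;
\item $g(s,t)\in T\setminus v$, but $S(u,v,w)$ for all current types $u\ni s$ and $w\ni t$.
\end{itemize}
Let $X$ be the set that remains. The guess \emph{succeeds} if $X$, with the restrictions of $Q,S,P$, is a pattern of the kind corresponding to $\mathcal K$, and $\varphi$ holds in its complex algebra when each variable $\xi$ is given the value $\{u\in X\mid\xi\in u\}$.

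There are $2^{\ell^{O(1)}}$ guesses, and each can be tested in time $2^{\ell^{O(1)}}$. If one succeeds, then by Section~\ref{sec:patterns} the formula is satisfiable over a member of $\mathcal K$ with at most $3\cdot2^{|T|}$ elements. Both upper bounds will follow once we show that every satisfiable formula has a successful guess.

\smallskip
\emph{Step 2: The guess obtained from a model.} Let $\varphi$ be satisfied over $\klam{U,B}\in\mathcal K$, and write $\val{t}\subseteq U$ for the value of a term $t$. Let $N$ consist of the members of $T_1$ whose value is a singleton. Put $\tp(x)\df\{t\in T\mid x\in\val{t}\}$, and let $G$ consist of all $\klam{D,\tp(x)\cap D}$ with $x\in U$ and $|D|\leq 7$. Then $H$ contains every $\tp(x)$, and
\begin{equation}\label{dagger}
\text{each $u\in H$ agrees on any seven terms of $T$ with some $\tp(x)$.}\tag{$\dagger$}
\end{equation}
Moreover,
\begin{equation}\label{ddagger}
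S(\tp(x),\tp(y),\tp(z))\ \Longrightarrow\ B(x,y,z)\ \Longrightarrow\ Q(\tp(x),\tp(y),\tp(z)).\tag{$\ddagger$}
\end{equation}
Indeed, the first implication and the $R$-part of the second follow from the definitions and \eqref{BT1}. For the $E$-parts, note that $B(x,y,z)$ entails $B(x,x,y)$, $B(y,y,x)$, $B(z,z,y)$ and $B(y,y,z)$, by \eqref{BT1} and \eqref{BT2}. The remaining part follows from the first implication, \eqref{BT1} and \eqref{BT3}.

We shall also use the following observation.

\smallskip
\noindent\emph{Claim.} Let $u\in H$, $g(s,t)\in u$ and $r\in\{s,t\}\cap u$. If $\val{r}\cap\val{g(s,t)}$ has at most one element, then $u\in P$.

\smallskip
By \eqref{dagger} the intersection is non-empty. So if $g(s,t)\in T_0$, the term $r\cdot g(s,t)$ is in $N$, and it is in $u$ by \eqref{dagger}. If $r\in N$, there is nothing to prove. In the remaining case $g(s,t)$ is $g(p,f(p,\one))$ with $p\in N$. The only element of $\val{p}$ lies in $\val{f(p,\one)}$ by \eqref{BT0}, so $\val{g(s,t)}\subseteq\val{p}$ by \eqref{BTW}, and $p\in u$ by \eqref{dagger}. This proves the claim.

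\smallskip
\emph{Step 3: $H$ is a pattern of the required kind.} Condition \eqref{Q1} is clear.

$S\subseteq Q$: The truth of $S(u,v,w)$ is witnessed by three terms. A failure of $Q(u,v,w)$ is witnessed by at most four: three for a failure of $R$, or three for an instance of $S$ and one that distinguishes two types. If both occurred, we could use \eqref{dagger} to choose $x,y,z$ whose types agree with $u,v,w$ on all these terms, contrary to \eqref{ddagger}.

\eqref{Q0}, \eqref{Q2s}: In the same way, a failure of $Q(u,u,u)$ or of $Q(u,u,v)$ would yield a failure of $B(x,x,x)$ or of $B(x,x,y)$, respectively.

\eqref{PW}: Let $s,t\in u$ and $g(s,t)\in v$. By \eqref{dagger}, the sets $\val{s}\cap\val{t}$ and $\val{g(s,t)}$ are non-empty. By \eqref{BTW}, each element of the first equals each element of the second, so both are the same singleton $\{x\}$. Applying \eqref{dagger} to $s,t,g(s,t)$ and an arbitrary further term gives $u=\tp(x)=v$. By the claim, $u\in P$.

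\eqref{Q2}: From $Q(u,v,w)$ we get $E(u,v)$, and hence $R(u,u,v)$. We have $E(u,u)$ by \eqref{Q0}. Of the two implications required for $Q(u,u,v)$, one follows from \eqref{PW} and the other is trivial.

\eqref{P1}: Let $p\in u\cap N$, $q\in w\cap N$ and $Q(u,v,w)$. Then $f(p,q)\in v$. The term $g(p,q)$ has the same value, so it lies in $v$ by \eqref{dagger}. Hence $S(u,v,w)$.

\eqref{P2}: Let $p\in u\cap N$ and $Q(u,u,w)$. Then $R(w,w,u)$, and $\one\in w$ by \eqref{dagger}, so $f(p,\one)\in w$. By Lemma~\ref{lem:sound} and \eqref{dagger}, $g(p,f(p,\one))\in u$. Hence $S(u,u,w)$.

\eqref{P3}, when $\mathcal K$ consists of b-frames: If $Q(u,v,w)$ and $S(u,w,v)$, then $v=w$ by the definition of $Q$. So there is a term $g(s,t)\in v$ with one argument $r$ in $v$ and the other in $u$. By \eqref{dagger} the value of the latter contains some $x$. Any $y,y'\in\val{r}\cap\val{g(s,t)}$ satisfy $B(x,y,y')$ and $B(x,y',y)$, so they are equal. By the claim, $v\in P$.

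\smallskip
\emph{Step 4: The guess succeeds.} By \eqref{ddagger} and induction on the deletions, no type $\tp(y)$ is ever deleted. So $X$ is non-empty, and it inherits the conditions of Step 3, which are universal. By induction on $t\in T$, the value of $t$ in the complex algebra of $X$ is $\{u\in X\mid t\in u\}$. The Boolean cases follow from \eqref{dagger}. For $f$ and $g$, one inclusion follows from the definition of $Q$ or $S$, and the other from the fact that no further deletion is possible. Finally, by \eqref{dagger} and because $X$ contains every $\tp(y)$, this value is empty if and only if $\val{t}$ is. Thus $\varphi$ holds.

\smallskip
\emph{Step 5: Hardness.} It is \textsc{ExpTime}-hard to decide, for formulas $\psi,\chi$ of basic modal logic, whether some Kripke model makes $\psi$ true everywhere and $\chi$ true somewhere; see \citet{Spaan93}. Take new variables $\alpha,\beta,\gamma_1,\gamma_2$, and translate modal formulas into terms by $\xi^*\df\alpha\cdot\xi$ for variables $\xi$, and
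\[
(\neg\theta)^*\df\alpha\cdot-\theta^*,\quad(\theta\wedge\eta)^*\df\theta^*\cdot\eta^*,\quad(\Diamond\theta)^*\df\alpha\cdot f(\gamma_1,\beta\cdot f(\gamma_2,\theta^*)).
\]
Let $\varphi$ be the formula $\psi^*=\alpha\wedge\chi^*\neq\zero$.

Suppose that $\varphi$ is satisfied over a 3-frame. For $x,y\in\val{\alpha}$, let $y$ be a successor of $x$ if $B(o_1,x,e)$ and $B(o_2,e,y)$ for some $e\in\val{\beta}$, $o_1\in\val{\gamma_1}$ and $o_2\in\val{\gamma_2}$. With the valuation $\xi\mapsto\val{\xi^*}$ we obtain a Kripke model in which the truth set of each $\theta$ is $\val{\theta^*}$. This model is as required.

Conversely, let a Kripke model as required have the set of worlds $W$ and the set of edges $L$. On the disjoint union of $W$, $L$ and $\{o_1,o_2\}$, let $B$ consist of the trivial triples and, for each edge $e$ from $x$ to $y$, of $\klam{o_1,x,e}$, $\klam{o_2,e,y}$ and their reversals. No three-element set receives two middle elements, so this is a strong b-frame, and it belongs to $\mathcal K$. Give $\alpha,\beta,\gamma_1,\gamma_2$ the values $W,L,\{o_1\},\{o_2\}$, and keep the values of the other variables. The preceding construction then returns the given model, so $\varphi$ holds.
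\end{proof}

\section{Non-axiomatizability for transitive betweenness}\label{sec:menger}

A metric $\rho$ induces a strong b-frame, in which $B(x,y,z)$ means $\rho(x,y)+\rho(y,z)=\rho(x,z)$. We call such frames \emph{metric}. As noted by \citet{Menger28}, they satisfy
\begin{equation}\label{M}
B(x,y,z)\wedge B(x,z,t)\to B(x,y,t)\wedge B(y,z,t).\tag{M}
\end{equation}
A \emph{Menger frame} is a b-frame with \eqref{M}. One might expect Theorem~\ref{thm:main} to extend to these frames at the cost of a few more axioms. We show that it does not. The method is familiar from relation algebras \citep{Jonsson91}: we construct non-representable algebras whose subalgebras with few generators are all representable.

Let $n\geq3$, $V\df\{b_0,\dots,b_n,p_0,\dots,p_n\}$ and $X\df V\cup\{a,c,z\}$. The letters $b$ and $p$ range over the $b_i$ and the $p_i$, respectively. Let $\Gamma$ be a graph on $V$ all of whose edges have the form $\{b,p\}$. We define a wMIA frame $\frX(\Gamma)\df\klam{X,Q,S}$. The relation $S$ consists of the following triples and their reversals:
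\begin{gather*}
\klam{x,x,y}\quad(x,y\in X,\ x\neq z),\\
\klam{a,b,p},\ \klam{z,b,p}\quad(\{b,p\}\text{ an edge of }\Gamma),\\
\klam{a,c,p_0},\quad\klam{b_n,c,p_0},\quad\klam{z,a,c}.
\end{gather*}
The relation $Q$ consists of $S$ together with the following triples and their reversals:
\begin{gather*}
\klam{z,z,y}\quad(y\in X),\qquad\klam{z,a,x}\quad(x\in V),\\
\klam{z,b_n,c},\quad\klam{z,c,p_0},\quad\klam{z,b_n,p_0}.
\end{gather*}
Let $\Gamma_n$ be the path $p_0,b_0,p_1,b_1,\dots,p_n,b_n$, and let $\frA_n\df\Cm(\frX(\Gamma_n))$.

\begin{lemma}\label{lem:nonrep}
$\frA_n$ does not belong to the variety generated by the complex algebras of Menger frames.
\end{lemma}
\begin{proof}
Suppose first that $\frA_n$ is represented over a Menger frame $\klam{U,B}$. For $x\neq z$ the atom $\{x\}$ is a point, so its image is a singleton, whose element we also call $x$. Since $Q(z,b_n,p_0)$, the image of $\{z\}$ contains an element $y$ with $B(y,b_n,p_0)$. Every triple of $S$, with $y$ in place of $z$, belongs to $B$. We now apply \eqref{M} repeatedly, using \eqref{BT1} tacitly.

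From $B(p_0,c,b_n)$ and $B(p_0,b_n,y)$ we get $B(y,c,p_0)$. Together with $B(y,a,c)$ this gives $B(y,a,p_0)$. The last fact travels along the path, because
\begin{align*}
B(p_i,b_i,a)\wedge B(p_i,a,y)&\to B(y,a,b_i)&&(i\leq n),\\
B(y,a,b_i)\wedge B(y,b_i,p_{i+1})&\to B(y,a,p_{i+1})&&(i<n).
\end{align*}
Hence $B(y,a,b_n)$. Together with $B(y,b_n,p_0)$ this gives $B(a,b_n,p_0)$, which is impossible since $\klam{a,b_n,p_0}\notin Q$.

So $\frA_n$ is not representable over a Menger frame. Let $\delta$ be the quantifier-free formula which describes the finite algebra $\frA_n$, with one variable for each element. The equation $t_{\neg\delta}=\one$ holds in the complex algebras of all Menger frames. It fails in $\frA_n$, because $\frA_n$ satisfies \eqref{wMIA}.
\end{proof}

\begin{lemma}\label{lem:metric}
If no path in $\Gamma$ joins $p_0$ to $b_n$, then $\frX(\Gamma)$ is covered by a finite metric frame.
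\end{lemma}
\begin{proof}
Split $V$ into sets $V_0\ni p_0$ and $V_1\ni b_n$ with no edge between them. On $U\df V\cup\{a,c,z_0,z_1\}$ define a symmetric function $\rho$ which vanishes on the diagonal as follows.
\begin{itemize}
\item For distinct $x,y\in V$, $\rho(x,y)$ is $4$ if $\{x,y\}$ is an edge, $5$ if $\{x,y\}=\{b_n,p_0\}$, and $6$ otherwise.
\item $\rho(c,p_0)=2$, $\rho(c,b_n)=3$, and $\rho(c,x)=5$ for all other $x\in V$.
\item $\rho(a,b)=4$, $\rho(a,c)=6$ and $\rho(a,p)=8$.
\item $\rho(z_e,x)=2+\rho(a,x)$ for $x\in V_e\cup\{a,c\}$, and $\rho(z_e,x)=1+\rho(a,x)$ for $x\in V_{1-e}$, where $e\in\{0,1\}$.
\item $\rho(z_0,z_1)=2$.
\end{itemize}
We go through all triangles and record the \emph{tight} ones, where one side is the sum of the other two. In all others the three triangle inequalities are strict.

\emph{Triangles in $V\cup\{c\}$.} The triangle $\klam{b_n,c,p_0}$ has sides $3,2,5$ and is tight. Any other triangle with a side of length $2$ or $3$ has a second side of length $5$ and a third of length $4$ or $6$. The remaining triangles have all sides between $4$ and $6$.

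\emph{Triangles with $a$ and two vertices in $V\cup\{c\}$.} The possible side lengths are $(4,4,6)$, $(8,8,6)$, $(4,8,r)$ with $r\in\{4,5,6\}$, $(4,6,r)$ with $r\in\{3,5\}$, and $(6,8,r)$ with $r\in\{2,5\}$. The tight ones are $\klam{a,b,p}$ for edges $\{b,p\}$, and $\klam{a,c,p_0}$.

\emph{Triangles $\{z_e,a,x\}$ with $x\in V\cup\{c\}$.} The sides are $2$, $\rho(a,x)$, and $\rho(a,x)+2$ or $\rho(a,x)+1$. The tight ones are $\klam{z_e,a,x}$ for $x\in V_e\cup\{c\}$.

\emph{Triangles $\{z_e,x,y\}$ with $x,y\in V\cup\{c\}$.} Here $\rho(z_e,x)+\rho(z_e,y)\geq10>\rho(x,y)$, so we need only compare $D\df|\rho(z_e,x)-\rho(z_e,y)|$ with $\rho(x,y)$. For an edge, $D=4=\rho(x,y)$, since both ends lie in the same part of $V$. For the pairs $\{b_n,c\}$, $\{c,p_0\}$ and $\{b_n,p_0\}$, whose distances are $3,2,5$, the values of $D$ are $3,2,5$ if $e=0$, and $2,1,3$ if $e=1$. For the other pairs containing $c$ we have $D\leq3<5$, and for the other pairs in $V$ we have $D\leq5<6$. The tight triangles are thus $\klam{z_e,b,p}$ for edges $\{b,p\}$, together with $\klam{z_0,b_n,c}$, $\klam{z_0,c,p_0}$ and $\klam{z_0,b_n,p_0}$.

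\emph{Triangles $\{z_0,z_1,x\}$.} The two sides at $x$ are at least $2$ and differ by at most $1$, so none is tight.

Therefore $\rho$ is a metric. Take $\{z_0,z_1\}$ as the fibre of $z$, and $\{x\}$ as the fibre of any other $x\in X$. For a middle element other than $z$, conditions \eqref{C1} and \eqref{C2} follow by comparing the tight triangles with the lists defining $S$ and $Q$. The elements $z_0,z_1$ are in the middle of trivial triples only. This matches the fact that the triples of $Q$ with middle element $z$ are exactly the trivial ones, and that none of them is in $S$.
\end{proof}

\begin{lemma}\label{lem:small}
If $k\geq1$ and $n=2^{k+1}+1$, then every subalgebra of $\frA_n$ generated by $k$ elements is representable over a finite metric frame.
\end{lemma}
\begin{proof}
There are $2^k+1$ odd indices up to $n$. So there are odd $i<j$ such that each generator contains both or neither of $p_i,p_j$. Let $C$ be the Boolean algebra of all subsets of $X$ with this property. Obtain $\Gamma'$ from $\Gamma_n$ by replacing the edge $\{b_i,p_i\}$ with $\{b_i,p_j\}$. No edge of $\Gamma'$ leaves the set $\{p_0,b_0,\dots,b_{i-1},p_i\}$. By Lemmas~\ref{lem:metric} and~\ref{lem:cover}, $\Cm(\frX(\Gamma'))$ is representable over a finite metric frame. It remains to show that $C$ is a common subalgebra of this algebra and $\frA_n$.

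Let $Y,Z\in C$ be non-empty; the case of an empty argument is clear. In both frames, the triples of $Q$ or of $S$ with middle element $p\in\{p_i,p_j\}$ are exactly the trivial ones. Thus $p\in\poss{Q}(Y,Z)$ if and only if $p\in Y\cup Z$. Further, $p\in\suff{S}(Y,Z)$ would require $Y=\{p\}$ or $Z=\{p\}$, which is impossible. So $C$ is closed under the operators of both algebras.

The two frames differ only in triples with middle element $b_i$. Since $j\geq i+2$, the transposition of $p_i$ and $p_j$ maps these triples of one frame onto those of the other, for $Q$ as well as for $S$. It fixes $Y$ and $Z$. Hence the operators of the two algebras agree on $C$.
\end{proof}

\begin{theorem}\label{thm:menger}
Let $\mathcal K$ be a class of Menger frames which contains all finite metric frames. Then neither the class of algebras representable over members of $\mathcal K$ nor the variety it generates can be axiomatized by universal sentences with a bounded number of variables. In particular, neither is finitely axiomatizable in first-order logic.
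\end{theorem}
\begin{proof}
Let $\Sigma$ be a set of universal sentences with at most $k$ variables that hold in the class, and let $n=2^{k+1}+1$. By Lemma~\ref{lem:small}, $\Sigma$ holds in all $k$-generated subalgebras of $\frA_n$, and hence in $\frA_n$. By Lemma~\ref{lem:nonrep}, $\frA_n$ belongs neither to the class nor to the variety. For the last statement, a finitely axiomatizable class closed under subalgebras is defined by a single universal sentence, by the \L o\'s--Tarski theorem.
\end{proof}

\section{Summary and further work}\label{sec:summary}

The difference between b-algebras and the algebras representable over b-frames is accounted for by the three axioms \eqref{R1}--\eqref{R3}. Once they hold, three copies of each ultrafilter are enough for a representation. The same construction yields the optimal size of finite representations and an optimal decision procedure. By Theorem~\ref{thm:menger}, adding the single frame condition \eqref{M} takes us from a finite axiomatization in three variables to a class that requires infinitely many. Two questions are not settled by our arguments:
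\begin{enumerate}
\item Is it decidable whether a finite b-algebra is representable over a Menger frame?
\item Is the class of algebras representable over the betweenness frames of linear orders finitely axiomatizable? These frames satisfy \eqref{M}, but they do not include the metric frames of Lemma~\ref{lem:metric}.
\end{enumerate}

\end{document}
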